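# Exact Onset and Symmetry Selection of Light-Induced Quasicrystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bose-Einstein condensate in four crossed cavities has been predicted, from simulations of a finite system, to self-order into an eight-fold quasicrystal. We treat this model and its extension to $n$ cavities analytically, in mean-field theory, in the thermodynamic limit and for negligible dispersive shift. For four cavities we prove that a continuous transition leads from the homogeneous condensate to a quasicrystal that is the global energy minimum, and we find the threshold and the field amplitudes in closed form. This onset is confined to a window of interaction strengths. Above $(3\sqrt{57}-17)/16$ recoil energies, a rhombic crystal and then stripes take its place. With six or more cavities, the fully symmetric quasicrystal never emerges continuously. Nevertheless, for every $n\ge4$ and every repulsive interaction, strong pumping makes all ground states quasicrystals with exactly $2n$-fold symmetric diffraction patterns.

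*Introduction.*—Quasicrystals combine sharp Bragg peaks with rotational symmetries that no periodic lattice allows [1]. It is hard to show that such a structure has the lowest energy, since it must beat every other pattern at every amplitude. The usual tool is a Landau expansion whose couplings depend on the angle between density waves [2–4], and this tests only weak modulations. Existence theorems for quasipatterns [5] produce stationary solutions without identifying the ground state. Continuous freezing has been proved for some mean-field functionals, but into periodic crystals [6].

Quantum gases offer microscopic models in which to ask this question. Mivehvar, Ritsch, and Piazza [7] proposed placing a driven Bose-Einstein condensate (BEC) in four cavities crossing at 45°; see also the review [8]. In a box twenty wavelengths wide, they found numerically that the four fields lock to equal amplitudes, so that an eight-fold symmetry emerges. They reported first- and second-order transitions and suggested that other symmetries could be reached in the same way. Later variational and numerical studies found quasicrystals for engineered pair interactions [9], for optical feedback [10], and in a one-dimensional cavity system [11]. Analytic Landau theories exist for two crossed cavities [12].

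In this Letter we prove that the symmetry of Ref. [7] emerges in the global ground state, identify regimes where it does not, and extend it to any number of cavities. The main new tool is an inequality that excludes every competitor of the homogeneous state up to its linear instability. A separate uniqueness argument covers strong pumping. No momentum states are truncated and no numerical input is used. The proofs are in the Supplemental Material (SM).

*Model.*—A two-dimensional BEC of $N$ atoms is pumped along the normal to its plane, with Rabi frequency $\Omega_0$ and atomic detuning $\Delta_a<0$. It couples to $n\ge4$ identical cavity modes with detuning $\Delta_c$, decay rate $\kappa$, and couplings $\mathcal G_0e^{i\chi_j}\cos\theta_j$. Here $\theta_j=\mathbf k_j\cdot\mathbf r$, the vector $\mathbf k_j$ points at the angle $\pi(j-1)/n$, and $\chi_j$ is a polarization phase. We set $|\mathbf k_j|=1$ and measure energies in units of the recoil energy $\hbar\omega_r$.

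Spatial averages are written $\langle\cdot\rangle$, with $\|f\|^2=\langle f^2\rangle$. The density $\rho=\psi^2$ is normalized to $\langle\rho\rangle=1$. The interaction strength $g>0$ is the chemical potential of the homogeneous gas. The order parameters are $m_j=\langle\rho\cos\theta_j\rangle$.

Rescale the cavity amplitudes as $\beta_j=\mathcal G_0e^{i\chi_j}\alpha_j/\Omega_0$ and put $B=\sum_j\beta_j\cos\theta_j$. For an infinite system, the steady-state equations of Ref. [7] read

$$
\begin{aligned}
&(-\nabla^2+g\rho+V)\psi=\mu\psi,\qquad V=-\frac{\lambda}{\operatorname{Re}\epsilon}\left(2\operatorname{Re}B+|B|^2\right),\\
&\beta_j=\epsilon\left[m_j+\langle(\rho-1)B\cos\theta_j\rangle\right].
\end{aligned}\tag{1}
$$

The pump strength $\lambda$ and the relative dispersive shift $\epsilon$ are

$$
\lambda=\frac{N\mathcal G_0^2\Omega_0^2}{\omega_r\Delta_a^2}\frac{|\operatorname{Re}\delta_c|}{|\delta_c|^2},\qquad \epsilon=\frac{N\mathcal G_0^2}{\Delta_a\delta_c},
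$$

where $\delta_c=\Delta_c-N\mathcal G_0^2/2\Delta_a+i\kappa$ has negative real part.

*Mean-field approach.*—We take the far-detuned limit $\epsilon\to0$ at fixed $\lambda$, with $\kappa$ arbitrary, and return to finite $\epsilon$ below. Then $\beta_j\simeq\epsilon m_j$ and $V=-2\lambda\sum_jm_j\cos\theta_j$. The steady states are the critical points of

$$
F[\rho]=K[\rho]+\frac g2\|\rho-1\|^2-\lambda\sum_{j=1}^nm_j^2,\qquad K[\rho]=\langle|\nabla\sqrt\rho|^2\rangle .\tag{2}
$$

A *ground state* is a global minimizer of $F$.

In the thermodynamic limit, $\rho$ is a function on the torus obtained by closing the set of all $(\theta_1,\dots,\theta_n)$ modulo $2\pi$. Its dimension is $D=\varphi(2n)$, with $\varphi$ Euler's totient, so $D=4$ for four cavities. The SM shows that this standard representation gives the limit of large circular boxes at fixed density.

Let $x_j=m_j^2$. If $3\nmid n$, minimizing over all other Fourier components of $\rho$ gives

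$$
F=(\lambda_0-\lambda)\sum_jx_j+\frac{Q(x)}{16}+O(|m|^5),\qquad \lambda_0=g+\tfrac12,\tag{3}
$$

where $Q(x)=a\sum_jx_j^2+\sum_{j<l}b(\gamma_{jl})x_jx_l$. Here $\gamma_{jl}$ is the angle between two cavities, and

$$
a=\frac{7+8g}{2+g},\qquad b(\gamma)=\frac{8(1+g)(4g-\cos^2\gamma)}{(1+g)^2-\cos^2\gamma}.\tag{4}
$$

Two cavities therefore cooperate if $4g<\cos^2\gamma$ and compete if $4g>\cos^2\gamma$.

Equation (3) cannot exclude an earlier jump to a strongly modulated state. For four cavities we exclude it by proving that, for $g\ge1/4$ and every density $\rho\ne1$,

$$
K[\rho]+\frac g2\|\rho-1\|^2>\left(g+\frac12\right)\sum_{j=1}^4m_j^2 .\tag{5}
$$

By Eq. (3), the constant $g+1/2$ is the best possible.

*Phase diagram and emergent symmetries.*—Three interaction strengths organize the four-cavity problem:

- $g_t\approx0.048$, the positive root of $112g^4+438g^3+514g^2+163g-9$;
- $g_1=(3\sqrt{57}-17)/16\approx0.353$;
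- $g_2\approx0.404$, the positive root of $16g^3+46g^2+16g-15$.

**(I) Onset for four cavities.** *There is a number $g_*$, with $g_t\le g_*\le1/4$, such that the homogeneous state gives way as follows.*

| Interaction | Transition | Ground state just above it |
|---|---|---|
| $0<g<g_*$ | first order, below $\lambda_0$ | finite amplitude |
| $g_*<g<g_1$ | continuous, at $\lambda_0$ | eight-fold quasicrystal: four equally bright cavities |
| $g_1<g<g_2$ | continuous, at $\lambda_0$ | rhombic crystal: two adjacent cavities equally bright, two dark |
| $g>g_2$ | continuous, at $\lambda_0$ | stripes: one cavity bright, three dark |

*In the second row there are exactly sixteen ground states. They differ in the signs of the $m_j$ and satisfy*

$$
m_1^2=\dots=m_4^2=\frac{8(\lambda-\lambda_0)}{\Lambda_0}+O\big((\lambda-\lambda_0)^2\big),\qquad
\Lambda_0=\frac{112g^4+438g^3+514g^2+163g-9}{(1+g)(2+g)(1+4g+2g^2)} .\tag{6}
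$$

The equality of the bright amplitudes and the vanishing of the dark ones are exact. In particular, the quasicrystal emerges continuously throughout $1/4\le g<g_1$. For $^{87}$Rb this means a chemical potential of about $h\times1$ kHz.

Reference [7] found that repulsion stabilizes the quasicrystal against localization. Result (I) shows that stronger repulsion removes it again at onset. The cause is the competition between *orthogonal* cavities, since $g_1$ is the point where $b(90^\circ)=2a$.

**(II) No continuous onset for six or more cavities.** *For each $n\ge6$ and $g>0$ there is $m_0>0$ such that no ground state, at any pump strength, has $0<|m_1|=\dots=|m_n|<m_0$.*

Thus the full symmetry can grow continuously out of the homogeneous state only if it is eight- or ten-fold. Five cavities pass the local test: at $g=1/5$, for example, $Q$ is positive definite. The seven-fold geometry suggested in Ref. [7], realized with seven cavities, fails it for all $g$.

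**(III) Strong pumping.** *For each $n\ge4$ there is a constant $C_n$ such that, whenever $g>0$ and*

$$
\lambda\ge C_n\left(g+g^{-4/D}\right),\tag{7}
$$

*there are exactly $2^D$ ground states. All have $|m_1|=\dots=|m_n|>0$. One is invariant under rotation by $\pi/n$, and the others differ from it only in the signs of their Fourier coefficients.*

Every even order of rotational symmetry from eight upward is therefore realized by a quasicrystalline ground state. Together, (I) and (III) also predict at least one further transition for four cavities. In the last two rows of the table, the gas first freezes into a periodic crystal and becomes an eight-fold quasicrystal only at a higher pump strength. The intensities leaking from the cavities distinguish all of these phases.

When $\epsilon$ and $\kappa$ are both nonzero, we have no energy with which to rank steady states. The bifurcation from the homogeneous state can still be computed. It stays at $\lambda_0$, and only $a$ and $b$ change (SM). For the parameters of Ref. [7], the eight-fold branch is subcritical for all $g<g_t$. The cut used there to illustrate a second-order transition has $g\approx0.029$. In the infinite system, this branch therefore cannot give a continuous onset at that interaction strength.

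*Conclusions.*—We have proved that collective light scattering can produce a quasicrystalline mean-field ground state through a continuous transition. We have also located the interaction strengths at which periodic crystals take over, and shown that strong pumping enforces $2n$-fold symmetry for every $n\ge4$. Several questions remain open. We have not shown that $g_*=g_t$, nor that the ten-fold onset is a global minimum. We have also not determined the pattern just after a first-order jump or at intermediate pump strengths.

# Supplemental Material

We first justify the thermodynamic limit and derive Eqs. (3)–(5). We then prove (I)–(III), and finally restore the dispersive shift. Throughout, $E[\rho]=K[\rho]+\frac g2\|\rho-1\|^2$ and

$$
\rho=1+S+T,\qquad S=2\sum_jm_j\cos\theta_j .
$$

Thus $T$ is orthogonal to $1$ and to every $\cos\theta_j$, while $-\nabla^2S=S$ and $\|S\|^2=2|m|^2$.

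## 1. Thermodynamic Limit and Symmetries

The Fourier modes of the torus are $e^{i\mathbf q\cdot\mathbf r}$, with $\mathbf q$ an integer combination of the $\mathbf k_j$. These combinations form $\mathbb Z[e^{i\pi/n}]$, which has rank $D=\varphi(2n)$. The physical gradient $\nabla$ acts as $i\mathbf q$. By Weyl's theorem, averages of continuous functions over large discs converge to torus averages.

We use the standard dual formula for the Fisher information,

$$
K[\rho]=\sup_{\mathbf X}\big\langle\rho\,(-\nabla\cdot\mathbf X-|\mathbf X|^2)\big\rangle,\tag{S1}
$$

where $\mathbf X$ runs over smooth two-component fields on the torus. The inequality "$\ge$" follows by expanding $\langle|\nabla\psi-\psi\mathbf X|^2\rangle\ge0$. Conversely, if the supremum is finite, the Riesz theorem gives $\nabla\rho=2\rho\mathbf X_*$ with $\langle\rho|\mathbf X_*|^2\rangle$ equal to the supremum, and this quantity is $K$.

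Hence $K$ is convex and weakly lower semicontinuous. Since $|m_j|\le1$, minimizing sequences are bounded in $L^2$, so ground states exist.

Now define $F_L$ as in Eq. (2), with averages over a hard-walled disc of diameter $L$.

*Upper bound.* Approximate a torus minimizer $\psi$ by trigonometric polynomials, in $L^4$ and with gradients converging in $L^2$. Restrict them to the disc, cut them off in a boundary layer of unit width, and normalize. This gives $\limsup\min F_L\le\min F$.

*Lower bound.* Map the minimizing densities $\rho_L$ to probability measures on the torus and pass to a weak limit. The disc averages of $\rho_L^2$ are bounded. By Cauchy–Schwarz and Weyl's theorem, the limit has a density $\rho$, and $\langle\rho^2\rangle$ is at most their lower limit. The inequality "$\ge$" in (S1) also holds in the disc, so the same is true of $K$. The $m_j$ converge, and therefore $F[\rho]\le\liminf\min F_L$.

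Thus $\min F_L\to\min F$. Along subsequences, all Bragg amplitudes of $\rho_L$ converge to those of a ground state on the torus.

Since $E$ is strictly convex, *a ground state is determined by its vector $m$*. We use two symmetries of $F$.

- Rotation by $\pi/n$ acts as $(\theta_1,\dots,\theta_n)\mapsto(\theta_2,\dots,\theta_n,-\theta_1)$ and permutes the $m_j$ cyclically. A ground state with $m_1=\dots=m_n$ is therefore rotation invariant.
- The torus contains $2^D$ points with all $\theta_j\in\{0,\pi\}$, which we call half-periods. Translation by one of them changes Fourier coefficients only by signs, and reverses those $m_j$ with $\theta_j=\pi$. For $n=4$ this produces all sixteen sign patterns.

If all $m_j\ne0$, the Bragg vectors generate a module of rank $D>2$, and the density is not periodic.

## 2. Landau Expansion

Let $W(m)$ be the minimum of $E$ at fixed $m$. Consider

$$
\Big(-\nabla^2+g\psi^2-\sum_jv_j\cos\theta_j-\mu\Big)\psi=0,\qquad\langle\psi^2\rangle=1,
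$$

for real $\psi$ with $\sum_{\mathbf q}(1+q^2)|\psi_{\mathbf q}|<\infty$. The left side is an analytic map into the algebra of absolutely convergent Fourier series. At $(\psi,\mu,v)=(1,g,0)$ the linearization is

$$
(\delta\psi,\delta\mu)\mapsto\big((-\nabla^2+2g)\delta\psi-\delta\mu,\ 2\langle\delta\psi\rangle\big).
$$

Its inverse is bounded because $q^2+2g\ge2g$, so no small divisors occur.

The implicit function theorem gives a positive solution $\psi_v$, analytic in small $v$, with $m=v/(1+2g)+O(v^2)$. By convexity, $\psi_v^2$ minimizes $E-v\cdot m$, and hence minimizes $E$ at its own value of $m$. Therefore $W$ is analytic near $0$, and its minimizer has $T=O(|m|^2)$ in the above norm.

Expand $K=\langle|\nabla\rho|^2/4\rho\rangle$, using $|\nabla S|^2=S^2+\frac12\nabla^2S^2$ and $\langle S^p|\nabla S|^2\rangle=\langle S^{p+2}\rangle/(p+1)$. This gives

$$
E=\lambda_0|m|^2-\frac{\langle S^3\rangle}8+\frac{\langle S^4\rangle}{12}+\sum_{\mathbf q\neq0}\left[\frac{q^2+2g}4|T_{\mathbf q}|^2-\frac{2+q^2}8\,\overline{T_{\mathbf q}}\,(S^2)_{\mathbf q}\right]+O(|m|^5).\tag{S2}
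$$

If $3\nmid n$, no three of the vectors $\pm\mathbf k_j$ sum to zero. Then $\langle S^3\rangle=0$, and $S^2$ has no component at $\pm\mathbf k_j$. The minimum of the sum in (S2) is

$$
-\frac1{64}\sum_{\mathbf q\ne0}f(q^2)\,|(S^2)_{\mathbf q}|^2,\qquad f(t)=\frac{(2+t)^2}{t+2g}.
$$

Four unit vectors sum to zero only in opposite pairs, so $\langle S^4\rangle=6\sum_jx_j^2+24\sum_{j<l}x_jx_l$. The weight $\sum|(S^2)_{\mathbf q}|^2$ is $2x_j^2$ on the pair $\pm2\mathbf k_j$. It is $8x_jx_l$ on each of the pairs $\pm(\mathbf k_j+\mathbf k_l)$ and $\pm(\mathbf k_j-\mathbf k_l)$. We obtain Eq. (3) with

$$
a=8-\tfrac12f(4),\qquad b(\gamma)=32-2f(2+2\cos\gamma)-2f(2-2\cos\gamma).\tag{S3}
$$

These simplify to Eq. (4). An equivalent form is

$$
b(\gamma)=8(1+g)\left[1-\frac{(1-g)^2}{(1+g)^2-\cos^2\gamma}\right].\tag{S4}
$$

## 3. Global Stability of the Homogeneous State

Let $n=4$ and $s=\|S\|$. At $\lambda=\lambda_0$ the energy is

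$$
F_0=K-\frac{s^2}4+\frac g2\|T\|^2 .\tag{S5}
$$

It is nondecreasing in $g$, and positive if $s=0$ and $T\ne0$. To prove Eq. (5), it is enough to show $F_0>0$ for $g=1/4$ and $s>0$.

**Moments.** Put

$$
u=S/s,\qquad h=|\nabla u|^2,\qquad p_j=m_j^2/|m|^2,\qquad P_r=\sum_jp_j^r .
$$

Then $u=\sum_j\pm\sqrt{2p_j}\cos\theta_j$, with independent uniform angles. Under $\theta_j\to\theta_j+\pi$ for all $j$, the function $u$ is odd and $h$ is even. Define

$$
\nu=1-\tfrac12P_2,\qquad A=(p_1+p_3)(p_2+p_4).
$$

Since $1/4\le P_2\le1-2A$, we have

$$
0\le A\le\tfrac14,\qquad\tfrac12+A\le\nu\le\tfrac78 .\tag{S6}
$$

We need the following moments:

$$
\begin{gathered}
\langle u^2\rangle=\langle h\rangle=1,\quad\langle u^4\rangle=3\nu,\quad\langle u^2h\rangle=\nu,\quad\langle h^2\rangle=2-\nu+2A,\\
\langle u^4h\rangle\le3\nu-\tfrac58,\qquad\langle u^2h^2\rangle\le\nu+\tfrac32A,\qquad\langle u^4h^2\rangle\le8\nu .
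\end{gathered}\tag{S7}
$$

Independence gives $\langle u^4\rangle=3-\frac32P_2$ and $\langle u^6\rangle=15-\frac{45}2P_2+10P_3$. Integration by parts gives $\langle u^ph\rangle=\langle u^{p+2}\rangle/(p+1)$. Expanding $\sum_j(p_j-\frac14)^2(1-p_j)\ge0$ gives $P_3\le\frac32P_2-\frac5{16}$, and hence the bound on $\langle u^4h\rangle$.

The part of $h^2$ that is even in every angle is

$$
4\sum_jp_j^2\sin^4\theta_j+4\sum_{j\ne l}(1+2\cos^2\gamma_{jl})\,p_jp_l\sin^2\theta_j\sin^2\theta_l .
$$

Its average is $1+\frac12P_2+2A$, as claimed. The mean of $\cos^2\theta$ is $1/6$ with weight $\sin^4\theta$, and $1/4$ with weight $\sin^2\theta$. Therefore

$$
\langle u^2h^2\rangle=\nu+2A-(p_2+p_4)(p_1^2+p_3^2)-(p_1+p_3)(p_2^2+p_4^2)\le\nu+\tfrac32A .
$$

Finally, $\sum_j\mathbf k_j\mathbf k_j^{\mathsf T}$ is twice the identity. With Cauchy–Schwarz this gives $h\le4\sum_jp_j\sin^2\theta_j\le4-u^2/2$. Hence $u^2h\le8$, which proves the last bound in (S7).

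We now treat the two sides of $z_0=\frac53+\frac65\nu$ separately.

**Case $s^2\le z_0$.** Let $\tau=2/5$ and define $y>0$ by $s=2\sqrt y\,(1+2\tau\nu y)$. At $y=5/12$ this formula gives $s^2=\frac53(1+\nu/3)^2$, which exceeds $z_0$ because $\nu\ge1/2$. Thus $y\le5/12$.

In (S1) choose $\mathbf X=\sqrt y\,(1-\tau\sqrt y\,u)\nabla u$. Then $K\ge\langle\rho Y\rangle$, where

$$
Y=\sqrt y\,u+2\tau y^{3/2}uh-yw-\tau^2y^2u^2h,\qquad w=\tau u^2+(1-\tau)h .
$$

We have $\langle Y\rangle=-y-\tau^2\nu y^2$ and $\langle uY\rangle=s/2$. With $Y_\perp=Y-\langle Y\rangle-\langle uY\rangle u$,

$$
\langle\rho Y\rangle=\langle Y\rangle+\tfrac12s^2+\langle TY_\perp\rangle,\qquad\langle TY_\perp\rangle+\tfrac18\|T\|^2\ge-2\|Y_\perp\|^2 .
$$

It follows that

$$
F_0\ge y^2\left(\tfrac{36}{25}\nu+\tfrac{16}{25}\nu^2y\right)-2\|Y_\perp\|^2 .
$$

The odd and even parts of $Y_\perp$ are orthogonal. By (S7),

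$$
\begin{aligned}
\frac{\|Y_\perp\|^2}{y^2}&=\operatorname{Var}w+2\tau^2y\operatorname{Cov}(w,u^2h)+4\tau^2y\left(\langle u^2h^2\rangle-\nu^2\right)+\tau^4y^2\operatorname{Var}(u^2h)\\
&\le\frac{15\nu-7+18A}{25}+\frac{112\nu-10+156A-80\nu^2}{125}\,y+\frac{128\nu}{625}\,y^2 .
\end{aligned}
$$

Therefore

$$
\frac{F_0}{y^2}\ge\frac{14+6\nu-36A}{25}-\frac{224\nu-20+312A-240\nu^2}{125}\,y-\frac{256\nu}{625}\,y^2 .
$$

The right side is concave in $y$, and it is positive at $y=0$ by (S6). At $y=5/12$ it equals

$$
\frac{141-130\nu+180\nu^2-558A}{225}.
$$

This increases with $\nu$ for $\nu\ge1/2$. At $\nu=\frac12+A$ the numerator is $121-508A+180A^2$, which is at least $21/4$ for $0\le A\le1/4$. Hence $F_0>0$.

**Case $z\equiv s^2\ge z_0$.** Define

$$
\xi_1=\langle Tu^2\rangle=\langle\rho u^2\rangle-1,\qquad\xi_2=\langle Th\rangle=\langle\rho h\rangle-1 .
$$

Apply Cauchy–Schwarz to both expressions in $s=\langle\rho u\rangle=2\langle\psi\nabla\psi\cdot\nabla u\rangle$. This gives

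$$
\xi_1\ge z-1>0,\qquad K\ge\frac z{4(1+\xi_2)} .
$$

In particular $T\ne0$, so $F_0>0$ if $\xi_2\le0$.

Suppose $\xi_2>0$. By (S6) and (S7), $\operatorname{Var}u^2=3\nu-1$, $\operatorname{Var}h\le3/4$, and $\operatorname{Cov}(u^2,h)=\nu-1<0$. Testing $T$ against $\xi_1(u^2-1)/(3\nu-1)+\frac43\xi_2(h-1)$ therefore gives

$$
\|T\|^2\ge\frac{\xi_1^2}{3\nu-1}+\frac43\xi_2^2 .
$$

Insert these bounds in (S5), use $\xi_2/(1+\xi_2)\le(1+\xi_2)/4$, and minimize over $\xi_2$:

$$
8F_0\ge\frac{(z-1)^2}{3\nu-1}-\frac z2-\frac{3z^2}{64}.
$$

After division by $z^2$ the right side increases with $z$, so it suffices to take $z=z_0$. There the first term decreases with $\nu$ on $[\frac12,\frac78]$, while the subtracted terms increase. At $\nu=7/8$ we have $z_0=163/60$. The first term then exceeds $1.81$, and the subtracted terms total less than $1.71$. This proves Eq. (5). ∎

## 4. Order of the Transition and Pattern Selection

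Let $n=4$, $b_1=b(45^\circ)$, and $b_2=b(90^\circ)$. By (S4), $b_1\le b_2$. With $X_1=x_1+x_3$ and $X_2=x_2+x_4$,

$$
Q=\frac{2a+b_2}4(X_1^2+X_2^2)+b_1X_1X_2+\frac{2a-b_2}4\left[(x_1-x_3)^2+(x_2-x_4)^2\right].\tag{S8}
$$

The eigenvalues of $Q$ are $\Lambda_0=a+b_1+b_2/2$, $\Lambda_1=a-b_2/2$ (twice), and $\Lambda_2=a-b_1+b_2/2$. Equation (4) gives $\Lambda_0$ as in Eq. (6), together with

$$
\Lambda_1=\frac{7-17g-8g^2}{(1+g)(2+g)},\qquad b_1-2a=\frac{2(16g^3+46g^2+16g-15)}{(2+g)(1+4g+2g^2)} .
$$

These three quantities change sign at $g_t$, $g_1$, and $g_2$, respectively.

Let $g_*$ be the infimum of those $g$ for which $F_0\ge0$ for all $\rho$. Section 3 gives $g_*\le1/4$. For $g<g_t$, small equal amplitudes make $F_0$ negative, so $g_*\ge g_t$.

If $g<g_*$, then $\min F<0$ at $\lambda_0$. Since $\min F$ is continuous and nonincreasing in $\lambda$, it leaves zero at some $\lambda_c<\lambda_0$. Near $\lambda_c$, Eq. (3) is positive for all small $m\ne0$. The order parameter therefore jumps.

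If $g>g_*$, then $F_0>0$ for every $\rho\ne1$. For $T\ne0$ this follows from strict monotonicity in $g$. For $T=0$, $F_0$ does not depend on $g$ and Section 3 applies. So $\rho=1$ is the only ground state for $\lambda\le\lambda_0$. By weak compactness and lower semicontinuity, all ground states have $m\to0$ as $\delta=\lambda-\lambda_0\downarrow0$.

The function $W$ is even in each $m_j$, so it is analytic in $x$. It remains to minimize

$$
-\delta\sum_jx_j+\frac{Q(x)}{16}+O(|x|^3)\tag{S9}
$$

over small $x_j\ge0$.

*For $g_*<g<g_1$,* we have $\Lambda_0>0$ and $\Lambda_2\ge\Lambda_1>0$. The full function (S9) is then strictly convex near $0$ and has a unique minimizer. Cyclic symmetry forces $x_1=\dots=x_4$, and minimizing along this line gives Eq. (6).

*For $g>g_1$,* all coefficients of $Q$ are positive, so $x=O(\delta)$. Put $x=\delta\xi$ and divide (S9) by $\delta^2$. The result converges in $C^2$ on bounded sets to $-\sum_j\xi_j+Q(\xi)/16$. Because $b_2>2a$, (S8) shows that a minimizer of this limit has at most one bright cavity in each orthogonal pair. Then $Q=a(X_1^2+X_2^2)+b_1X_1X_2$. This selects $X_1=X_2$ if $b_1<2a$, and a single bright cavity if $b_1>2a$.

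In both cases the derivative of the limiting function along each dark coordinate is strictly positive. The conditions are $b_1+b_2>2a+b_1$ for two bright cavities and $b_2\ge b_1>2a$ for one. The dark amplitudes therefore vanish exactly for small $\delta$. With two bright cavities, strict convexity and the reflection that exchanges them make their intensities equal. Since $m$ determines $\rho$, the density does not depend on the dark angles and is periodic. This proves (I). ∎

## 5. Six or More Cavities

If $3\mid n$, the familiar cubic mechanism [13] applies. Choose a small $S$ with $\langle S^3\rangle>0$. By (S2), $\rho=1+S$ has $F<0$ at $\lambda_0$. Suppose there were ground states with $0\ne m\to0$. The stationarity condition $\partial W/\partial m_j=2\lambda m_j$ would force $\lambda\to\lambda_0$, and continuity would give $\min F=0$ at $\lambda_0$. This is a contradiction.

If $3\nmid n$, compare $x_j=x$ with $x_j=x[1+\cos(2\pi j/n)]$. The sum $\sum_jx_j$ is unchanged, while $Q$ changes by $n\Lambda_1x^2/2$, where

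$$
\Lambda_1=a+\frac12\sum_{l=1}^{n-1}b(\pi l/n)\cos(2\pi l/n).
$$

The remainder in Eq. (3) is $O(x^{5/2})$, so it suffices to show that $\Lambda_1<0$.

Set $1+g=\cosh\zeta$ and insert in (S4) the Fourier series

$$
\frac1{\cosh^2\zeta-\cos^2\gamma}=\frac2{\sinh2\zeta}\sum_{r\in\mathbb Z}e^{-2|r|\zeta}e^{2ir\gamma}.
$$

Summing over $l=0,\dots,n-1$ and subtracting the term $l=0$ gives

$$
g(2+g)\Lambda_1=4-5g-8g^2-4(1-g)^2H_n,\qquad H_n=\frac{n\sinh\zeta\,\cosh(n-2)\zeta}{\sinh n\zeta}.
$$

Write $H_n=\sinh\zeta\cosh2\zeta\cdot n(\coth n\zeta-\tanh2\zeta)$. This increases with $n$ for $n\ge4$, because at $t=n\zeta$

$$
\frac{d}{dt}(t\coth t)=\frac{\sinh2t-2t}{2\sinh^2t}\ge\frac{\sinh2t-2\sinh t}{2\sinh^2t}=\tanh\frac t2\ge\tanh2\zeta .
$$

Since $\cosh4\zeta\ge1+16g$, for $n\ge6$ we have

$$
H_n\ge H_6=\frac{3\cosh4\zeta}{(1+g)(2\cosh4\zeta+1)}\ge\frac{3+48g}{(1+g)(3+32g)} .
$$

Consequently

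$$
\Lambda_1\le-\frac{43-301g+632g^2+256g^3}{(1+g)(2+g)(3+32g)}<0,
$$

where the sign follows from $301^2<4\cdot43\cdot632$. This proves (II). ∎

## 6. Strong Pumping

In this section $C$ and $C'$ denote constants that depend only on $n$. Put

$$
\sigma=\max\left\{\lambda^{-1/4},\,(g/\lambda)^{1/(D+2)}\right\},\qquad\Phi=\sum_j(1-\cos\theta_j).
$$

Condition (7) with large $C_n$ makes $\sigma$ as small as we wish. The set $\{\Phi\le t\}$ has measure at most $Ct^{D/2}$.

**Concentration.** A smooth trial state supported within a distance $\sigma$ of $\theta=0$ has $K\le C\sigma^{-2}$, $\langle\rho^2\rangle\le C\sigma^{-D}$, and $1-m_j\le C\sigma^2$. Every ground state therefore satisfies

$$
K+\frac g2\langle\rho^2\rangle+\lambda\sum_j(1-m_j^2)\le C\lambda\sigma^2 .\tag{S10}
$$

With $e_j=\operatorname{sgn}m_j$, the function $\sum_j(1-e_j\cos\theta_j)$ then has minimum at most $C\sigma^2$ on the torus. There are finitely many sign patterns, so this minimum is zero for small $\sigma$. It is attained at a half-period. Translating by that half-period gives a ground state with all $m_j\ge1/2$, which we call positive.

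A positive ground state is a weak solution of

$$
(-\nabla^2+g\rho+U-\tilde\mu)\psi=0,\qquad U=2\lambda\sum_jm_j(1-\cos\theta_j)\ge\lambda\Phi .\tag{S11}
$$

By (S10), $\tilde\mu=K+g\langle\rho^2\rangle+\langle\rho U\rangle\le C'\lambda\sigma^2$.

**Uniqueness.** Let $\rho$ and $\rho'$ be positive ground states, with differences $\delta\rho$ and $\delta m$. Write $\psi=R\cos\vartheta$ and $\psi'=R\sin\vartheta$. The convexity identity for gradients [14] reads

$$
K[\rho]+K[\rho']-2K\big[\tfrac12(\rho+\rho')\big]=\langle R^2|\nabla\vartheta|^2\rangle\equiv J .
$$

The midpoint cannot have lower energy than a ground state, so

$$
J+\frac g4\|\delta\rho\|^2\le\frac\lambda2|\delta m|^2 .\tag{S12}
$$

Let $\omega=|\cos2\vartheta|=|\delta\rho|/R^2$. The functions $\omega\psi$ and $\omega\psi'$ are Lipschitz in $(\psi,\psi')$, so they are admissible test functions in the two equations (S11). Add the two resulting identities and drop nonnegative terms. Using $|\nabla\omega|\le2|\nabla\vartheta|$, (S10), and (S12), we find

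$$
\lambda\big\langle|\delta\rho|(\Phi-C'\sigma^2)\big\rangle\le-\langle R\,\nabla R\cdot\nabla\omega\rangle\le2\|\nabla R\|\sqrt J\le C\lambda\sigma|\delta m| .
$$

Since $\langle\delta\rho\rangle=0$, we have $|\delta m|\le\langle|\delta\rho|\Phi\rangle$. Also, pointwise,

$$
\Phi\le2(\Phi-C'\sigma^2)+2C'\sigma^2\,\mathbf 1_{\{\Phi<2C'\sigma^2\}} .
$$

Cauchy–Schwarz and (S12) now give

$$
|\delta m|\le C\sigma|\delta m|+C\sigma^{2+D/2}\|\delta\rho\|\le C\left(\sigma+\sigma^{2+D/2}\sqrt{\lambda/g}\right)|\delta m| .
$$

The second term in the parentheses equals $\max\{\sigma,(g\lambda^{D/4})^{-1/2}\}$. Under (7) with large $C_n$, the coefficient of $|\delta m|$ is thus less than one. Hence $\delta m=0$, and (S12) gives $\rho=\rho'$.

Rotation by $\pi/n$ maps positive ground states to positive ground states, so the unique one is invariant. Every ground state is one of its $2^D$ half-period translates, and these have distinct sign patterns. This proves (III). ∎

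## 7. Finite Dispersive Shift

Let $n=4$ and keep Eq. (1) in full. For small $m$, the implicit function theorem determines $\beta$ and $T$ analytically, as in Section 2. Let $\Pi$ be the orthogonal projection onto the span of the $\cos\theta_j$. Then $B=\epsilon S/2+\epsilon^2\Pi(TS)/4+O(|m|^5)$, and

$$
V=-\lambda S-\frac{\lambda\epsilon_1}4S^2-\frac{\lambda\epsilon_2}2\Pi(TS)+O(|m|^4),\qquad\epsilon_1=\frac{|\epsilon|^2}{\operatorname{Re}\epsilon},\quad\epsilon_2=\frac{\operatorname{Re}(\epsilon^2)}{\operatorname{Re}\epsilon}.
$$

Insert this in $\delta E/\delta\rho+V=\text{const}$ and use (S2). The second-order terms give

$$
T_{\mathbf q}=\frac{2+q^2+2\lambda\epsilon_1}{4(q^2+2g)}(S^2)_{\mathbf q}.
$$

In the equation for $S$, the term $\Pi(TS)$ replaces the factor $2+q^2$ of (S2) by $2+q^2+2\lambda\epsilon_2$. Using the sign symmetries, the reduced equations are

$$
m_j\left[\lambda-\lambda_0-\frac1{16}\frac{\partial Q_\epsilon}{\partial x_j}+O\big(|x|^2+|\lambda-\lambda_0||x|\big)\right]=0 .
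$$

Here $Q_\epsilon$ is given by (S3), with $f$ replaced by

$$
f_\epsilon(t)=\frac{(2+t+2\lambda_0\epsilon_1)(2+t+2\lambda_0\epsilon_2)}{t+2g}.
$$

By symmetry, the four equations coincide for equal amplitudes. An eight-fold branch therefore bifurcates at $\lambda_0$, with $\lambda-\lambda_0=\Lambda_0^\epsilon m_j^2/8+O(m_j^4)$, where $\Lambda_0^\epsilon$ is $\Lambda_0$ computed from $f_\epsilon$.

Reference [7] uses $(\Delta_c,\kappa,N\mathcal G_0^2/\Delta_a)=(-10,10,-1)\omega_r$, which gives $\epsilon_1=2/19$ and $\epsilon_2\approx-0.005$. For $g<g_t$ these values make $f_\epsilon>f$. Hence $\Lambda_0^\epsilon<\Lambda_0<0$, and the branch is subcritical. The more strongly interacting cut of Ref. [7] has $Ng_0=9$ in its units, in a disc of radius ten wavelengths. This corresponds to $g=9/(100\pi)\approx0.029<g_t$.
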